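\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\DeclareMathOperator{\Var}{Var}

\title[Fluctuations of the discrete Atlas model]{A short proof of the equilibrium fluctuations of the discrete Atlas model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K35, 60H15, 82C22}
\keywords{Atlas model, zero-range process, Boltzmann-Gibbs principle, time reversal}

\begin{document}

\begin{abstract}
Hern\'andez, Jara and Valentim proved that the current of a high-density zero-range process on the half-line, fed by a source at the origin, converges to the solution of a stochastic heat equation with Neumann boundary conditions. We give a short proof of this theorem. The error term in the Boltzmann-Gibbs principle is exactly the drift of an explicit weighted current, and it can therefore be estimated by time reversal. No block averages, spectral gap, equivalence of ensembles or large deviations are needed.
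\end{abstract}

\maketitle

\section{Introduction}

In the {\em Atlas model}, infinitely many Brownian particles move on the line and the lowest one is pushed upwards at constant speed. Dembo and Tsai \cite{DemTsa} showed that its equilibrium fluctuations solve a stochastic heat equation on the half-line, and that the lowest particle rescales to a fractional Brownian motion. Hern\'andez, Jara and Valentim \cite{HJV} proved the same for a lattice version, in which the particles obey the exclusion rule and the first one has a bias of order $1/n$. The gaps between these particles form a zero-range process with a source at the origin and with density of order $n$.

The difficulty in \cite{HJV} is the {\em Boltzmann-Gibbs principle}, which replaces the jump rate by a linear function of the density inside a time integral. Since the density diverges, the classical proof \cite[Chapter 11]{KipLan} is not available. The proof in \cite{HJV} adapts a method of Gon\c calves and Jara. It averages the jump rate over blocks, and projects the average on the block density using the Kipnis-Varadhan inequality \cite{KipVar} and the spectral gap bound of Morris \cite{Mor}. It then linearizes the projection, using moment and large deviation estimates, and removes the average. The extension to weak asymmetry by Hern\'andez and Simon \cite{HerSim} relies on the same tools.

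We replace all of these steps by one identity. Let $\lambda$ be the rate of the source, $\rho=\lambda/(1-\lambda)$ the density, and $g_x$ the indicator that site $x$ is occupied. The quantity that has to be neglected is
\begin{equation}
\label{V}
V_x(\eta)= g_x(\eta)-\lambda-(1-\lambda)^2(\eta(x)-\rho).
\end{equation}
Count, with their signs, all the jumps made between the source and the site $x$, giving each one the weight $\xi_x=(1-\lambda)(\eta(x)-\rho)$. The drift of this weighted current is a telescoping sum, equal to $V_x$. Reversing time changes the sign of a current and preserves the time integral of its drift, so that integral is half the sum of two martingales. Their variance is explicit, and it is small because the weights $\xi_x$ are independent and centered.

The resulting estimate is uniform in time and allows time-dependent test functions, which shortens the rest of the proof as well. Tightness follows from it at once, and Duhamel's formula identifies the limit with no boundary estimate and no uniqueness theorem. We use no lemma of \cite{HJV}. Apart from textbook facts about martingales, weak convergence and the limiting equation, the only inputs are Lyapunov's central limit theorem and the one for martingales.

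Several of the ideas are borrowed. The use of forward and backward martingales is due to Lyons and Zheng \cite{LyoZhe}; for currents of reversible processes see \cite{DFGW, Gol}. Our Lemma \ref{rev} is a version of it, and amounts to the Kipnis-Varadhan inequality combined with Thomson's principle for flows. Testing against a backward heat kernel is the approach of \cite{DemTsa}, and it is used for the symmetric exclusion process, whose equation is already linear, in work such as \cite{Tsu}. Boltzmann-Gibbs principles without a spectral gap were obtained for other models in \cite{GonJarSim, JarMor}, by algebraic identities or integration by parts together with block averages. In \cite{LLTZ} the principle is bypassed, for a zero-range process on a segment, by a general convergence criterion for stationary processes. Our contribution is the weighted current in Proposition \ref{BG}, which we have not found in the literature.

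Section \ref{s2} describes the model and states the results. Section \ref{s3} proves the Boltzmann-Gibbs principle, and Section \ref{s4} deduces the theorems from it. Section \ref{s5} contains some complements that the proofs do not use.

\section{Notation and definitions}
\label{s2}

\subsection{The model}

Let $\bb N=\{1,2,\dots\}$ and $\bb N_0=\bb N\cup\{0\}$. Fix $b>0$, and for integers $n>b$ set
\[
\lambda=1-\frac bn, \qquad \rho=\frac{\lambda}{1-\lambda}=\frac nb-1.
\]
We often omit $n$ from the notation. Constants $C$ may depend on $b$, on the time horizon $T$ and on the test functions, but not on $n$.

A {\em configuration} is an element $\eta$ of $\bb N_0^{\bb N}$. For $x\in\bb N$, let $g_x(\eta)=\mathbf 1\{\eta(x)\geq 1\}$ and let $\delta_x$ be the configuration with a single particle, placed at $x$. The source is represented by the conventions $g_0=\lambda$ and $\delta_0=0$. The {\em zero-range process} $\{\eta_t; t\geq 0\}$, already accelerated by $n^4$, makes the transitions
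\[
\eta\longrightarrow \eta-\delta_x+\delta_y \quad\text{at rate } n^4g_x(\eta), \qquad x,y\in\bb N_0,\ |x-y|=1.
\]
Thus the number of jumps from $x$ to $y$ up to time $t$ has compensator $n^4\int_0^t g_x(\eta_s)ds$, and almost surely no two jumps are simultaneous.

The initial law is the product measure $\mu$ with marginals $\mu(\eta(x)=k)=(1-\lambda)\lambda^k$. We write $E$ for integration against $\mu$ and $\bb E$ for the expectation of the process. We have
\[
E[g_x]=\lambda,\qquad E[\eta(x)]=\rho,\qquad \Var(\eta(x))=\frac{\lambda}{(1-\lambda)^2}=\frac{\lambda n^2}{b^2},
\]
and $E|\eta(x)-\rho|^3\leq Cn^3$. Shifting the variable $\eta(x)$ by one shows that, for $U\geq 0$,
\begin{equation}
\label{db}
E\big[g_x(\eta)\,U(\eta-\delta_x)\big]=\lambda E[U(\eta)],\qquad x\in\bb N_0.
\end{equation}
This is the detailed balance condition. The process is stationary and reversible: $\{\eta_{(T-t)-}; t\in[0,T]\}$ has the same law as $\{\eta_t; t\in[0,T]\}$.

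\subsection{The current fluctuations}

For $x\in\bb N_0$, let $J_t(x)$ be the number of jumps from $x$ to $x+1$ up to time $t$, minus the number of jumps from $x+1$ to $x$. The {\em current fluctuation field} of \cite{HJV} acts on $f\in\mc C_c^\infty([0,\infty))$ by
\[
X^n_t(f)=\frac1{n^{5/2}}\sum_{x\in\bb N_0}J_t(x)f\big(\tfrac xn\big)+\frac1{n^{3/2}}\sum_{x\in\bb N}(\eta_0(x)-\rho)F\big(\tfrac xn\big),
\]
where $F(u)=-\int_u^\infty f(v)dv$. We will study it through the {\em height function}
\[
h_t(x)=J_t(x)-\sum_{y=1}^x(\eta_0(y)-\rho),\qquad x\in\bb N_0.
\]
Conservation of particles gives $\eta_t(x)-\eta_0(x)=J_t(x-1)-J_t(x)$, that is, the {\em continuity relation}
\begin{equation}
\label{cont}
h_t(x-1)-h_t(x)=\eta_t(x)-\rho,\qquad x\in\bb N.
\end{equation}
By stationarity, it implies
\begin{equation}
\label{static}
\big\|n^{-3/2}\big(h_t(x)-h_t(0)\big)\big\|_{L^2}\leq b^{-1}\sqrt{x/n}.
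\end{equation}
Note that $h_0(0)=0$ and that $X_0^n$ is the signed measure with density $n^{-3/2}h_0(\lfloor nu\rfloor)$. In particular $X^n_0(\psi)$ makes sense for any exponentially decaying function $\psi$.

As in \cite[Proposition 4.1]{HJV} and \cite[Chapter 4]{KipLan}, measures are compared through test functions, using a distance $\sum_k 2^{-k}\min\{1,|\nu(f_k)-\nu'(f_k)|\}$ with $\{f_k\}$ dense in $\mc C_c^\infty([0,\infty))$. For a limit $X$ with continuous paths, convergence in distribution {\em with respect to the uniform topology} then follows, for every choice of $\{f_k\}$, from the following property. For any $T$ and any test functions $f_1,\dots,f_k$, the processes $\{(X^n_t(f_1),\dots,X^n_t(f_k)); t\in[0,T]\}$ converge in distribution in Skorokhod space to $\{(X_t(f_1),\dots,X_t(f_k)); t\in[0,T]\}$. This is the property we prove. In Section \ref{s5} we extend it to test functions that are merely continuous.

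\subsection{The scaling limit}

Let $\beta$ be a standard Brownian motion. The semigroup of $b^2\Delta$ on $[0,\infty)$ with Neumann boundary conditions is
\[
S_tf(u)=\bb E f\big(|u+b\sqrt2\beta_t|\big)=\int_0^\infty p_t(u,v)f(v)dv.
\]
Let $\dot{\mc W}$ be a standard white noise on $[0,\infty)^2$ and let $B$ be an independent standard Brownian motion. The solution of
\begin{equation}
\label{SHE}
\partial_tX=b^2\Delta X+\sqrt2\,\dot{\mc W}
\end{equation}
with Neumann boundary conditions and initial condition $X_0(u)=b^{-1}B(u)$ is
\begin{equation}
\label{mild}
X_t(f)=X_0(S_tf)+X^\circ_t(f),\qquad X_t^\circ(f)=\sqrt2\int_0^t\!\!\int_0^\infty S_{t-s}f(u)\,\mc W(ds,du),
\end{equation}
and $X^\circ$ is the solution with initial condition $0$. Both have densities, $X_t(u)$ and $X^\circ_t(u)$, which are continuous in $(t,u)$. Both are {\em martingale solutions} of \eqref{SHE}: if $f'(0)=0$, then $X_t(f)-X_0(f)-b^2\int_0^tX_s(f'')ds$ is a continuous martingale of quadratic variation $2t\int f^2$, and likewise for $X^\circ$. See \cite[Chapter 3]{Wal} and \cite[Remark 1.2]{DemTsa}.

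\begin{theorem}
\label{t1}
As $n\to\infty$, the process $\{X^n_t;t\geq0\}$ converges in distribution, with respect to the uniform topology, to the solution $\{X_t;t\geq0\}$ of \eqref{SHE}. In the same sense, the field $f\mapsto X^n_t(f)-X^n_0(S_tf)$ converges to the solution $\{X^\circ_t;t\geq0\}$ started from $0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{HJV}, with one correction. In the arXiv version the limit of $X^n$ is said to start from $0$. That cannot be meant literally, since $X_0^n(f)$ has limiting variance $b^{-2}\int F^2$, as is computed in Section 4.2 there. The correct initial condition is Brownian, as in \cite{DemTsa}. The second assertion of Theorem \ref{t1} gives the sense in which the solution started from $0$ is the limit.
\end{remark}

We also recover \cite[Theorem 2.2]{HJV}.

\begin{theorem}
\label{fBM}
The finite-dimensional distributions of $\{n^{-3/2}J_t(0);t\geq0\}$ converge to those of the fractional Brownian motion of Hurst index $\frac14$ whose variance at time $t$ is $\frac4b\sqrt{t/\pi}$.
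\end{theorem}

\section{On weighted currents}
\label{s3}

\subsection{Time reversal}

Let $w_s(z,\eta)$ be a measurable real function of $s\in[0,T]$, $z\in\bb N_0$ and $\eta$, which vanishes for all but finitely many $z$. We regard it as the weight of a jump across the bond $\{z,z+1\}$ at time $s$, when the {\em other} particles form the configuration $\eta$. Define
\[
Dw_s(\eta)=\sum_{z\in\bb N_0}\big\{g_z(\eta)\,w_s(z,\eta-\delta_z)-g_{z+1}(\eta)\,w_s(z,\eta-\delta_{z+1})\big\}.
\]

\begin{lemma}
\label{rev}
Assume that $\sigma^2:=2\lambda n^4\int_0^T\sum_zE[w_s(z,\eta)^2]ds$ is finite, and let $I_t=n^4\int_0^tDw_s(\eta_s)ds$. Then $\bb E\big[\sup_{t\leq T}I_t^2\big]\leq9\sigma^2$.
\end{lemma}

\begin{proof}
Define the weighted current $A_t$ as follows. A jump across $\{z,z+1\}$ at a time $s\leq t$ contributes $w_s(z,\eta_{s-}\wedge\eta_s)$ if it goes to the right, and the opposite of this number if it goes to the left. Here $\wedge$ is the sitewise minimum, so that $\eta_{s-}\wedge\eta_s=\eta_{s-}-\delta_x$ for a jump out of $x$. Hence $m_t=A_t-I_t$ is a martingale, and by \eqref{db},
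\[
\bb E[m_T^2]=n^4\int_0^T\sum_zE\big[g_z\,w_s(z,\eta-\delta_z)^2+g_{z+1}\,w_s(z,\eta-\delta_{z+1})^2\big]ds=\sigma^2.
\]
Define $\hat A$, $\hat I$ and $\hat m$ in the same way from the path $\hat\eta_s=\eta_{(T-s)-}$ and the weights $\hat w_s=w_{T-s}$. By reversibility, $\hat m$ is a martingale in the filtration of $\hat\eta$, and $\bb E[\hat m_T^2]=\sigma^2$.

Reversing time changes the direction of each jump and does not change its weight. Therefore, whenever $t$ is not a jump time of $A$,
\[
\hat A_T-\hat A_{T-t}=-A_t,\qquad \hat I_T-\hat I_{T-t}=I_t,
\]
and so $-2I_t=m_t+\hat m_T-\hat m_{T-t}$. Since $I$ is continuous, $2\sup|I|\leq\sup|m|+2\sup|\hat m|$. By Doob's inequality, the right-hand side has $L^2$ norm at most $6\sigma$.
\end{proof}

\subsection{The Boltzmann-Gibbs principle}

Recall the definition \eqref{V} of $V_x$. Since $(1-\lambda)\rho=\lambda$, we can write $V_x=g_x-\lambda^2-(1-\lambda)^2\eta(x)$.

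\begin{proposition}
\label{BG}
Let $a_s(x)$ be measurable in $s$, with $\sum_{x\in\bb N}\sup_{s\leq T}|a_s(x)|<\infty$. Then
\[
\bb E\Big[\sup_{t\leq T}\Big(\int_0^t\sum_{x\in\bb N}a_s(x)V_x(\eta_s)\,ds\Big)^2\Big]\leq\frac{18}{n^4}\int_0^T\sum_{x\in\bb N}x\,a_s(x)^2\,ds.
\]
\end{proposition}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $a_s(x)=0$ for all but finitely many $x$. The variables $\xi_x(\eta)=(1-\lambda)\eta(x)-\lambda$ are independent under $\mu$, with mean $0$ and variance $\lambda$. Take
\[
w_s(z,\eta)=\sum_{x>z}a_s(x)\,\xi_x(\eta).
\]
The coefficient of $a_s(x)$ in $Dw_s(\eta)$ is the telescoping sum
\begin{align*}
\sum_{z=0}^{x-1}\big\{g_z\,\xi_x(\eta-\delta_z)-g_{z+1}\,\xi_x(\eta-\delta_{z+1})\big\}
&=\lambda\,\xi_x(\eta)-g_x\,\xi_x(\eta-\delta_x)\\
&=\lambda\big((1-\lambda)\eta(x)-\lambda\big)-g_x\big((1-\lambda)\eta(x)-1\big).
\end{align*}
Since $g_x\,\eta(x)=\eta(x)$, this equals $V_x(\eta)$. Thus $Dw_s=\sum_xa_s(x)V_x$. By independence,
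\[
\sum_{z\in\bb N_0}E[w_s(z,\eta)^2]=\lambda\sum_{z\in\bb N_0}\sum_{x>z}a_s(x)^2=\lambda\sum_{x\in\bb N}x\,a_s(x)^2.
\]
Lemma \ref{rev} now gives the result.
\end{proof}

\section{Proofs}
\label{s4}

Fix $T>0$. We first write the evolution of the height as a discrete heat equation with a noise term and an error term. We then obtain tightness from a constant test function, and the finite-dimensional distributions from a test function that solves the backward equation.

\subsection{The martingale decomposition}

For $\varphi:\bb N_0\to\bb R$, define
\begin{gather*}
\nabla_n\varphi(x)=n\big(\varphi(x)-\varphi(x-1)\big)\ \text{ for } x\in\bb N,\qquad \nabla_n\varphi(0)=0,\\
\Delta_n\varphi(x)=n\big(\nabla_n\varphi(x+1)-\nabla_n\varphi(x)\big)\ \text{ for } x\in\bb N_0.
\end{gather*}
Thus $\Delta_n$ is the discrete Neumann Laplacian. For exponentially decaying $\varphi$, set
\[
H_t(\varphi)=\frac1{n^{5/2}}\sum_{x\in\bb N_0}h_t(x)\varphi(x).
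\]
For fixed $n$, $\bb E\sup_{t\leq T}|h_t(x)|$ grows at most linearly in $x$, so this sum and the ones below converge absolutely. Writing $f^n(x)=f(x/n)$, we have
\begin{equation}
\label{XH}
X^n_t(f)-X_0^n(f)=H_t(f^n)-H_0(f^n).
\end{equation}
By \eqref{cont} and a summation by parts,
\begin{equation}
\label{lap}
H_t(\Delta_n\varphi)=\frac1{n^{3/2}}\sum_{x\in\bb N}(\eta_t(x)-\rho)\nabla_n\varphi(x).
\end{equation}

The processes $M_t(x)=J_t(x)-n^4\int_0^t(g_x-g_{x+1})(\eta_s)ds$ are orthogonal martingales, with brackets $n^4\int_0^t(g_x+g_{x+1})(\eta_s)ds$. Using $g_0=\lambda$, and then \eqref{V} and \eqref{lap}, we see that the drift of $H_t(\varphi)$ is
\begin{align*}
n^{3/2}\sum_{x\in\bb N_0}(g_x-g_{x+1})\varphi(x)&=n^{1/2}\sum_{x\in\bb N}(g_x-\lambda)\nabla_n\varphi(x)\\
&=b^2H_t(\Delta_n\varphi)+n^{1/2}\sum_{x\in\bb N}V_x\,\nabla_n\varphi(x).
\end{align*}
Now let $\varphi_s(x)$ be continuously differentiable in $s$, with $\varphi_s$ and $\partial_s\varphi_s$ decaying exponentially in $x$, uniformly in $s$. The product rule gives the exact identity
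\begin{equation}
\label{dec}
H_t(\varphi_t)=H_0(\varphi_0)+\int_0^tH_s\big(\partial_s\varphi_s+b^2\Delta_n\varphi_s\big)ds+\mc M_t(\varphi)+\mc R_t(\varphi),
\end{equation}
where
\[
\mc M_t(\varphi)=\frac1{n^{5/2}}\sum_{x\in\bb N_0}\int_0^t\varphi_s(x)\,dM_s(x),\qquad
\mc R_t(\varphi)=n^{1/2}\int_0^t\sum_{x\in\bb N}V_x(\eta_s)\nabla_n\varphi_s(x)\,ds.
\]

We say that a sequence $\varphi^n_s(x)$, measurable in $s$, is {\em admissible with profile} $\psi_s(u)$ if, for all $s\in[0,T]$, $x\in\bb N_0$ and $u\geq0$,
\begin{equation}
\label{adm}
|\varphi^n_s(x)|+|\nabla_n\varphi^n_s(x)|\leq Ce^{-x/n},\qquad\lim_{n\to\infty}\varphi^n_s(\lfloor nu\rfloor)=\psi_s(u).
\end{equation}
For instance, the time-independent sequence $f^n$ is admissible with profile $f$.

We will use the martingale central limit theorem in the following form \cite[Theorem 7.1.4]{EthKur}. Consider square-integrable martingales that start from $0$, have continuous brackets, and have jumps bounded by constants tending to $0$. Suppose that at each time $t$ the brackets converge in probability to $c(t)$, where $c$ is deterministic and continuous. Then the martingales converge in distribution to the continuous centered Gaussian process with independent increments and variance $c(t)$.

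\begin{lemma}
\label{terms}
Let $\varphi^n$ be admissible with profile $\psi$. Then:
\begin{itemize}
\item[i)] $\bb E\big[\sup_{t\leq T}\mc R_t(\varphi^n)^2\big]\leq C/n$;
\item[ii)] $H_0(\varphi^n_0)-X_0^n(\psi_0)\to0$ in $L^2$;
\item[iii)] $X^n_0(\psi_0)$ and $\{\mc M_t(\varphi^n);t\in[0,T]\}$ converge jointly in distribution to $X_0(\psi_0)$ and $\{\sqrt2\int_0^t\!\int_0^\infty\psi_s(u)\mc W(ds,du);t\in[0,T]\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{BG}, the expectation in i) is at most $Cn^{-3}\sum_xxe^{-2x/n}\leq C/n$.

Since $H_0(\varphi_0^n)=X^n_0\big(\varphi_0^n(\lfloor n\,\cdot\rfloor)\big)$, the bound \eqref{static} shows that the difference in ii) has $L^2$ norm at most $b^{-1}\int_0^\infty\sqrt u\,|\varphi^n_0(\lfloor nu\rfloor)-\psi_0(u)|du$. This tends to $0$ by dominated convergence.

For iii), let $\Psi(u)=-\int_u^\infty\psi_0$. Then $X^n_0(\psi_0)=n^{-3/2}\sum_x(\eta_0(x)-\rho)\Psi(\frac xn)$ is a sum of independent centered variables. Its variance tends to $b^{-2}\int\Psi^2=\Var X_0(\psi_0)$, and the sum of the third absolute moments is $\mc O(n^{-1/2})$. By Lyapunov's theorem, it converges in distribution to $X_0(\psi_0)$.

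The jumps of $\mc M(\varphi^n)$ are at most $Cn^{-5/2}$. Since $E|1-g_x|=b/n$, its bracket satisfies
\[
\int_0^t\frac1n\sum_{x\in\bb N_0}\varphi^n_s(x)^2(g_x+g_{x+1})(\eta_s)\,ds\longrightarrow2\int_0^t\!\!\int_0^\infty\psi_s(u)^2du\,ds\quad\text{in }L^1.
\]
So $\mc M(\varphi^n)$ has the stated limit. Finally, condition on an event $\{X_0^n(\psi_0)\leq r\}$ whose probability stays away from $0$. This event depends only on $\eta_0$. Hence $\mc M(\varphi^n)$ is still a martingale with the same bracket, the bracket still converges in probability, and the limit law is unchanged. The two limits are therefore independent, as are $B$ and $\mc W$.
\end{proof}

\subsection{Tightness}

We call a sequence of processes {\em $C$-tight} if it is tight in Skorokhod space and all its limit points are continuous. Finite sums and finite vectors of $C$-tight sequences are $C$-tight. By \eqref{XH} and \eqref{dec},
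\[
X^n_t(f)=X^n_0(f)+\mc M_t(f^n)+\mc R_t(f^n)+b^2\int_0^tH_s(\Delta_nf^n)\,ds.
\]
The first three terms are $C$-tight by Lemma \ref{terms}. By \eqref{lap} and stationarity,
\[
\bb E\big[H_s(\Delta_nf^n)^2\big]\leq\frac1{b^2n}\sum_{x\in\bb N}\big(\nabla_nf^n(x)\big)^2\leq C.
\]
By the Cauchy-Schwarz inequality, the last term is thus $\frac12$-H\"older in $t$, with a constant bounded in $L^2$. It is $C$-tight by the Arzel\`a-Ascoli theorem, and so is $X^n(f)$.

The same argument applies to $t\mapsto X^n_0(S_tf)$. Indeed, the function $\bar f(u)=f(|u|)$ is Lipschitz and compactly supported, so $|\bar f(u)-\bar f(v)|\leq C|u-v|(e^{-u}+e^{-v})$. By the Cauchy-Schwarz inequality, $|S_tf(u)-S_sf(u)|\leq C|t-s|^{1/2}e^{-u}$. By \eqref{static}, the process $X^n_0(S_tf)$ is then $\frac12$-H\"older with a constant bounded in $L^2$.

\subsection{The convergence}

Let $P_t=e^{tb^2\Delta_n}$. We first check that $P_tf^n$, $t\in[0,T]$, is admissible with profile $S_tf$. Extend $f^n$ to $\bb Z$ by $f^n(-1-x)=f^n(x)$. Then
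\[
P_tf^n(x)=\bb Ef^n(x+Z_t),
\]
where $Z$ is the random walk on $\bb Z$ that starts from $0$ and jumps to each neighbor at rate $b^2n^2$. The extension satisfies $|f^n(x)|+n|f^n(x)-f^n(x-1)|\leq Ce^{-x/n}$ on all of $\bb Z$, and
\[
\bb Ee^{-Z_t/n}=\exp\big\{2b^2n^2t\big(\cosh\tfrac1n-1\big)\big\}\leq C.
\]
This gives the bound in \eqref{adm}. The limit in \eqref{adm} holds because $Z_t/n$ converges in distribution to $b\sqrt2\beta_t$ and $f^n(x)=f(|x|/n)+\mc O(1/n)$ uniformly in $x$.

Now fix times $t_1,\dots,t_k\in[0,T]$ and test functions $f_1,\dots,f_k$. The sequence
\[
\varphi^n_s=\sum_{j=1}^k\mathbf 1\{s\leq t_j\}P_{t_j-s}f_j^n
\quad\text{is admissible with profile}\quad
\psi_s=\sum_{j=1}^k\mathbf 1\{s\leq t_j\}S_{t_j-s}f_j.
\]
Apply \eqref{dec} on $[0,t_j]$ to $P_{t_j-s}f^n_j$, for which the time integral vanishes. Summing over $j$, we obtain Duhamel's formula
\[
\sum_{j=1}^kH_{t_j}(f^n_j)=H_0(\varphi^n_0)+\mc M_T(\varphi^n)+\mc R_T(\varphi^n).
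\]
By \eqref{XH} and parts i) and ii) of Lemma \ref{terms}, it follows that
\[
\sum_{j=1}^kX^n_{t_j}(f_j)=X^n_0(\psi_0)+\mc M_T(\varphi^n)+o(1)\quad\text{in }L^2.
\]
By part iii) and \eqref{mild}, the right-hand side converges in distribution to $\sum_jX_{t_j}(f_j)$. If we subtract $X^n_0(\psi_0)=\sum_jX^n_0(S_{t_j}f_j)$, the limit is $\sum_jX^\circ_{t_j}(f_j)$ instead. The $f_j$ are arbitrary, so by the Cram\'er-Wold device the finite-dimensional distributions of both fields converge. Together with tightness, this proves Theorem \ref{t1}. \qed

\subsection{Proof of Theorem \ref{fBM}}

We approximate the current at the origin by a local average, as is done in \cite{HJV} following \cite{RosVar}. Let $f_\epsilon\geq0$ be a test function of integral $1$ supported in $[0,\epsilon]$, and let $c_n=n^{-1}\sum_xf_\epsilon^n(x)$, which tends to $1$. Since $h_t(0)=J_t(0)$, the bound \eqref{static} gives
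\[
\big\|c_n^{-1}H_t(f^n_\epsilon)-n^{-3/2}J_t(0)\big\|_{L^2}\leq b^{-1}\sqrt\epsilon.
\]
As $n\to\infty$, the finite-dimensional distributions of $H_t(f_\epsilon^n)$ converge to those of $X_t(f_\epsilon)$. As $\epsilon\to0$, $X_t(f_\epsilon)$ converges to the value $X_t(0)$ of the density at the origin. Hence the finite-dimensional distributions of $n^{-3/2}J_t(0)$ converge to those of $X_t(0)$.

The limit is centered and Gaussian, and it inherits stationary increments from $J_t(0)$. By \eqref{mild},
\begin{align*}
\Var X_t(0)&=\frac1{b^2}\int_0^\infty\bb P\big(b\sqrt2|\beta_t|>v\big)^2dv+2\int_0^tp_{2s}(0,0)\,ds\\
&=\frac{4-2\sqrt2}{b}\sqrt{\frac t\pi}+\frac{2\sqrt2}{b}\sqrt{\frac t\pi}=\frac4b\sqrt{\frac t\pi}.
\end{align*}
These properties characterize the stated fractional Brownian motion. \qed

\section{Discussion and generalizations}
\label{s5}

\subsection*{Continuous test functions}

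The measures $X^n_t$ are signed, so smooth test functions do not by themselves control their total variation. The weighted currents of Section \ref{s3} do. Fix $K\in\bb N$, let $\bar h_t$ be the average of $h_t(0),\dots,h_t(Kn)$, and set $v_x=h_t(x)-\bar h_t$. By \eqref{cont} and \eqref{static}, $v_x$ is a function of $\eta_t$ alone and $E[v_x^2]\leq Cn^3$ for $x\leq Kn$. Let
\[
G=\frac1{n^4}\sum_{x=0}^{Kn}v_x^2,\qquad w(z,\eta)=G(\eta+\delta_{z+1})-G(\eta+\delta_z).
\]
A jump from $z$ to $z+1$ raises the height at $z$ by one and changes no other height. So $w(z,\eta)=0$ for $z>Kn$, and $|w(z,\eta)|\leq n^{-4}(2|v_z(\eta)|+3)$ otherwise. Hence $\sigma^2\leq C$ in Lemma \ref{rev}. The weighted current is now $G(\eta_t)-G(\eta_0)=m_t+I_t$, and therefore $\bb E\sup_{t\leq T}G(\eta_t)\leq C$.

For a test function $f$ of integral $1$ supported in $[0,K]$, the Cauchy-Schwarz inequality gives $|H_t(f^n)-c_nn^{-3/2}\bar h_t|\leq C\sqrt{G(\eta_t)}$, with $c_n\to1$. Thus $\sup_{t\leq T}n^{-3/2}|\bar h_t|$ is tight, and then so is $\sup_{t\leq T}n^{-5/2}\sum_{x\leq Kn}|h_t(x)|$. Three times this last quantity bounds the total variation of $X_t^n$ on $[0,K]$ for all $t\leq T$. By uniform approximation, the convergence of $X^n$ in Theorem \ref{t1} extends to all continuous test functions of compact support.

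\subsection*{Other rates}

If we only assume that $b_n=n(1-\lambda)$ converges to $b>0$, the proofs are the same, with $b_n$ in place of $b$ in the formulas at level $n$.

For a general interaction rate $g(k)$, the telescoping sum of Proposition \ref{BG} turns a weight $\xi(\eta(x))$ into the function $V(k)=\lambda\xi(k)-g(k)\xi(k-1)$ of $k=\eta(x)$. This is the Stein operator of the one-site marginal, see \cite{BroXia}. Provided the expectations exist, \eqref{db} gives $E[V(\eta(x))\,\eta(x)]=-\lambda E[\xi(\eta(x))]$. The weight is thus centered exactly when $V$ is uncorrelated with the density, which explains the linear term in \eqref{V}. We do not pursue here the general rates or the finite-range jumps discussed in \cite[Section 5]{HJV}.

\end{document}
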